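\documentclass[pra]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Surface tension and shape of a rapidly-rotating quantum droplet in a harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a symmetric two-dimensional quantum droplet in a harmonic trap that rotates at the trap frequency $\omega$. The disk-shaped flat-top state of this problem has so far been obtained numerically, or from an assumed vortex lattice. We derive it rigorously from the energy functional, with no assumption on the order parameter. The results hold for every sufficiently small $\omega$ and every atom number $N\ge\omega^{-2}$, with relative errors that are powers of $\omega$ and are uniform in $N$. The energy is the sum of an exact bulk term and a positive surface term, whose tension approaches that of the static liquid. Every lowest-energy state is a single, nearly circular flat-top droplet, with an exponentially small tail and with Feynman's vortex density. At fixed angular momentum, the dispersion relation is exactly linear if and only if the angular momentum per particle is at least $\ell_0=\sqrt e\,\omega N[1+O(\omega^{1/20})]/(2\pi)$. The main step is to fill the vacuum around an arbitrary state with bulk liquid, which cancels the vortex energy without evaluating it.
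\end{abstract}

\maketitle

\section{Introduction}

A mixture of two Bose-Einstein condensates can form a liquid. Petrov \cite{Petrov} showed that when the attraction between the species nearly cancels the repulsion within each of them, quantum fluctuations select an equilibrium density. The resulting ``quantum droplets" have been observed \cite{exp}, and in two dimensions they are described by a logarithmic nonlinear term \cite{PA}.

Self-binding is especially important when a harmonic trap rotates at a frequency $\Omega$ equal to its own frequency $\omega$. No confinement is then left in the rotating frame, and a gas with repulsive contact interactions expands without limit \cite{Fetter}. A droplet stays bound, and its shape is decided by its internal energy alone.

Several studies have addressed this problem. Reference \cite{Teng} found vortex clusters in trapped droplets. Reference \cite{NKO1} showed that beyond a critical angular momentum the center of mass takes up the excess. References \cite{GC,Yog} obtained self-bound triangular lattices at $\Omega=\omega$, numerically and variationally, and Ref.~\cite{Gu} found self-bound lattices and bands in molecular condensates. The existence and stability of standing waves, including the case $\Omega=\omega$, were studied rigorously in Ref.~\cite{CDH}. Our starting point is the work of Nikolaou, Kavoulakis and \"Ogren \cite{NKO2}. Using the Wigner-Seitz approximation \cite{FB}, they found that a large droplet at $\Omega=\omega$ is a flat-top disk, and that the critical angular momentum per particle $\ell_0$ grows linearly with the atom number $N$.

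Two energy scales compete here. The shape is decided by the surface energy, of order $\sqrt N$, while the rotational energy is at least $\omega N$. Any approximation to the energy per vortex therefore makes an error which, for large $N$, exceeds the whole surface energy. It cannot tell whether the vortex-filled liquid prefers a disk to a ring, a strip, or a branched shape. The sharp-interface theory of phase transitions \cite{Modica} has been extended to vector order parameters \cite{LPW}, and vortices have been studied for potentials with the same zeros as ours \cite{KS}. The closest result of this kind that we know is that of Aftalion and Sandier \cite{AS}, who separated an interface energy from a rotational energy for two immiscible condensates. These are singular limits in a given container. They do not describe a free droplet with $N\to\infty$ at fixed $\omega$.

The present study has two goals. The first is to prove that the vortex-filled liquid has a positive surface tension, to evaluate it for small $\omega$, and to deduce the flat-top disk. The second is to prove the linear law for $\ell_0$, which also requires excluding distant fragments and long filaments. In both cases the relative errors are bounded independently of $N$.

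In Sec.~II we describe the model, state the results, and develop two tools. In Sec.~III we evaluate the surface energy, and in Sec.~IV we determine the shape of the droplet. In Sec.~V we turn to center-of-mass excitation and to the vortex density. Section VI contains a discussion and a summary.

\section{Model}

\subsection{General equations and statement of the results}

We use the model and the dimensionless units of Ref.~\cite{NKO2}. The two components share an order parameter $\Psi$, with $\int|\Psi|^2=N$. If $E$ is the energy and $L$ the angular momentum, then at $\Omega=\omega$ the energy in the rotating frame is
\begin{equation}
F=E-\omega L=\int\left[\frac12|(\nabla-i\omega{\bf r}^\perp)\Psi|^2+\frac12|\Psi|^4\ln\frac{|\Psi|^2}{\sqrt e}\right]d{\bf r},
\end{equation}
where $(r_1,r_2)^\perp=(-r_2,r_1)$. The static liquid has density $n_0=e^{-1/2}$ and surface tension $\sigma n_0^{3/2}$, where
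\begin{equation}
\sigma=\frac12\int_0^1\sqrt{1-t+t\ln t}\;dt .
\end{equation}
We write $R_0=(N/\pi n_0)^{1/2}$, and $B(y,R)$ for the disk of center $y$ and radius $R$. The positive constants $C$ and $c$ may change from line to line. They, and the constants implied by $O(\cdot)$, depend neither on $N$ nor on $\omega$.

{\it We prove that there is an $\omega_*>0$ such that the following statements hold for all $0<\omega<\omega_*$ and all $N\ge\omega^{-2}$.}

(i) {\it The minimum of $F$ is attained, and
\begin{equation}
F_{\min}=\mu(\omega)N+2\pi R_0\,\sigma n_0^{3/2}\,[1+O(\omega^{1/10})].
\end{equation}
Here $\mu(\omega)$ does not depend on $N$, and $\omega\le\mu+n_0/2\le C\omega\ln(1/\omega)$.}

(ii) {\it Every minimizer has a center $y$ such that
\begin{equation}
\int\left|\,|\Psi|^2-n_0{\bf 1}_{B(y,R_0)}\right|d{\bf r}\le C\omega^{1/20}N .
\end{equation}
For $r\ge0$, at most $Ce^{-cr}$ atoms lie farther than $(1+C\omega^{1/40})R_0+r$ from $y$.}

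(iii) {\it Let $E(L)$ be the lowest energy at fixed $N$ and $L$. Then $E(L)=F_{\min}+\omega L$ for $L\ge N\ell_0$, and $E(L)>F_{\min}+\omega L$ for $L<N\ell_0$, where}
\begin{equation}
\ell_0=\frac{\omega N}{2\pi n_0}\,[1+O(\omega^{1/20})].
\label{ell0}
\end{equation}

(iv) {\it Consider a minimizer and the circles of radius $\varrho=\omega^{-3/4}$ centered in $B(y,R_0)$. Except for a fraction $C\omega^{1/20}$ of the centers, $\Psi$ has no zero on the circle, and its winding number is $\omega\varrho^2[1+O(\omega^{1/10})]$.}

For the derivation we set $\Psi({\bf r})=\sqrt{n_0}\,u(x)$, with $x=\sqrt{n_0}\,{\bf r}$. With $b=\omega/n_0$ and $D=\nabla-ibx^\perp$, we have $F=n_0({\cal E}[u]-N/2)$, where
\begin{equation}
{\cal E}[u]=\int e_u\,dx,\qquad e_u=\frac12|Du|^2+W(|u|),\qquad W(q)=\frac{q^2}2(1-q^2+q^2\ln q^2).
\end{equation}
We denote by ${\cal E}[u;A]$ and $N[u;A]$ the integrals of $e_u$ and $|u|^2$ over a set $A$, and by $|A|$ its area. The magnetic translation $T_yu(x)=e^{iby^\perp\cdot x}u(x-y)$ simply translates $e_u$ and $|u|$. Smooth functions of compact support are dense among the states of finite energy, and $|\nabla|u||\le|Du|$ \cite{LL}. Unless we discuss exact minimizers, we take $u$ to be Lipschitz and of compact support.

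Following Ref.~\cite{Modica}, we introduce $H(q)=\int_0^q\sqrt{2W}$ and $h_u=H(\min\{|u|,1\})$. Then $H(1)=\sigma$, $0\le h_u\le\sigma$, and
\begin{equation}
|\nabla h_u|\le e_u .
\label{MM}
\end{equation}
The function $W$ vanishes quadratically at $q=0$ and $q=1$, is positive elsewhere, and grows as $q^4\ln q$. Therefore, with $W=W(|u|)$,
\begin{equation}
\begin{aligned}
&|u|^2+h_u\le CW &&\text{for } |u|\le1/2,\\
&(|u|^2-1)^2+|H(|u|)-\sigma|\le CW &&\text{for } |u|\ge1/2 .
\end{aligned}
\label{wells}
\end{equation}
In particular, $\min\{h_u,\sigma-h_u\}\le CW$ and $|u|^2\le C(h_u+W)$. Our small parameter is $\epsilon=b^{1/10}$.

\subsection{The bulk liquid}

We coarse-grain over the length $a=\epsilon^{-5}=b^{-1/2}$. Let $\bar h_u(x)$ be the mean of $h_u$ over $B(x,a)$, and let ${\cal E}_x={\cal E}[u;B(x,a)]$. We call $V(u)=\{\bar h_u\le\sigma/2\}$ the empty region of $u$.

A disk of low energy is nearly full or nearly empty:
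\begin{equation}
a^2\min\{\bar h_u,\sigma-\bar h_u\}\le C\min\{{\cal E}_x+{\cal E}_x^2,\;a{\cal E}_x\}.
\label{dich}
\end{equation}
Indeed, by Eq.~\eqref{MM} and the coarea formula, some level line $h_u=\beta$, with $\sigma/3<\beta<2\sigma/3$, has length at most $3{\cal E}_x/\sigma$ in the disk. By the relative isoperimetric inequality, one of its two sides has area at most $C{\cal E}_x^2$. On the side $h_u\le\beta$ we have $h_u\le CW$, and on the other side $\sigma-h_u\le CW$. This gives the first bound. The second follows from the first if ${\cal E}_x\le a$, and is trivial otherwise.

We define the bulk energy per particle by
\begin{equation}
\lambda=\inf_{Q,v}\frac{{\cal E}[v]+\epsilon^7|V(v)\cap Q|}{N[v]},
\label{lambda}
\end{equation}
where $Q$ is any square and $v\ne0$ is any Lipschitz function that vanishes outside $Q$. The penalty on empty regions ensures that nearly optimal states fill the square. It will turn out not to affect the value of $\lambda$.

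The Landau-level bound gives $\lambda\ge b$. For an upper bound we use a standard trial state \cite{CY}. Take a square lattice $\Lambda$ of spacing $\sqrt\pi\,a$, and the periodic solution of $\nabla^2\Phi=2\pi\sum_{z\in\Lambda}\delta_z-2b$. The field $\nabla^\perp\Phi+bx^\perp$ is the gradient of a phase $\vartheta$, defined modulo $2\pi$. By scaling, $|\nabla\Phi|\le C/{\rm dist}(x,\Lambda)$. The function $\min\{1,{\rm dist}(x,\Lambda)\}e^{i\vartheta}$ thus has energy at most $C\ln a$ per cell, and it has no empty region. Cutting it off at the edge of a very large square, we find
\begin{equation}
b\le\lambda\le Cb\ln(1/b)\le\epsilon^9 .
\end{equation}
From now on we work with
\begin{equation}
G[u;A]={\cal E}[u;A]-\lambda N[u;A],\qquad G(N)=\inf_{N[u]=N}G[u].
\end{equation}
Placing two states far apart shows that $G(N_1+N_2)\le G(N_1)+G(N_2)$. Together with a trial function of fixed shape for $N\le1$, this gives $G(N)\le CN$.

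For $0<\delta\le\epsilon^9$, choose $Q$ and $v$ with ${\cal E}[v]-(\lambda+\delta)N[v]+\epsilon^7|V(v)\cap Q|<0$. In terms of $n=q^2$,
\begin{equation}
dW/dn=(1-n)/2+n\ln n\ge(n-1)/2 .
\label{Wn}
\end{equation}
Truncating $|v|^2$ at $1+\epsilon^2$ therefore preserves the inequality. We tile the plane with magnetic translates of $v$, and translate the result by a random vector, uniformly distributed in $Q$. We call this state $\phi$. Brackets denote the average over all random parameters. At every point $x$,
\begin{equation}
|\phi|^2\le1+\epsilon^2,\qquad\langle e_\phi-\lambda|\phi|^2+\epsilon^7{\bf 1}_{V(\phi)}\rangle\le2\delta .
\label{bulk1}
\end{equation}
Hence $\langle{\bf 1}_{V(\phi)}\rangle\le C\epsilon^2$ and $\langle e_\phi\rangle\le C\epsilon^9$. By Eq.~\eqref{dich}, $\langle\sigma-h_\phi\rangle=\langle\sigma-\bar h_\phi\rangle\le\sigma\langle{\bf 1}_{V(\phi)}\rangle+Ca\langle e_\phi\rangle$. Also, $||\phi|^2-1|\le C(\sqrt W+\sigma-h_\phi)$. Thus
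\begin{equation}
\langle e_\phi\rangle\le C\epsilon^9,\qquad\langle\sigma-h_\phi\rangle+\langle||\phi|^2-1|\rangle\le C\epsilon^2 .
\label{bulk2}
\end{equation}

\subsection{Joining two order parameters}

Next we show that two states with unrelated phases can be joined at essentially the cost of matching their densities. The averaging that we use adapts an idea of Hardt, Kinderlehrer and Lin \cite{HKL}.

Let $u_1$ and $u_2$ be locally Lipschitz, with energy densities $e_1,e_2$ and functions $h_1,h_2$. Let $d(x)$ satisfy $|\nabla d|\le1$. Take $p>0$ and $w_0\le w\le\epsilon^{-3}$, where $w_0$ is a large constant, and assume that $Z=\{0<d<p+w\}$ is bounded. Choose $t\in[w/2,p+w/2]$ and $\theta\in[0,2\pi]$ uniformly at random.

We construct a locally Lipschitz $f$, with $|f|\le\max\{|u_1|,|u_2|\}$, which equals $u_1$ for $d\le t-w/2$ and $e^{i\theta}u_2$ for $d\ge t+w/2$. Its excess energy
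\begin{equation}
\Delta=G[f;Z]-G[u_1;Z\cap\{d\le t\}]-G[u_2;Z\cap\{d>t\}]
\end{equation}
satisfies
\begin{equation}
\langle\Delta\rangle\le\frac1p\int_Z\Big[\,|h_1-h_2|+Cw\ln w\,(e_1+e_2+w^{-2})\Big]dx .
\label{join}
\end{equation}

The phase is interpolated slowly and the modulus quickly. Put $s=d-t$ and $z=\chi u_1+(1-\chi)e^{i\theta}u_2$, where $\chi=1/2-s/w$ in the layer $|s|<w/2$, and $\chi=1$ or $0$ on its two sides. Let $\eta(s)$ vanish for $s\le-T$, solve $\eta'=\sqrt{2W(\eta)}+1/w$ for $-T<s<0$, and be infinite for $s\ge0$. Here
\[
T=\int_0^\infty\frac{dq}{\sqrt{2W(q)}+1/w}\le C\ln w\le w/6 .
\]
We define
\begin{equation}
\rho=\max\big\{\min\{|u_1|,\eta(-s)\},\,\min\{|u_2|,\eta(s)\}\big\},\qquad f=\frac{\rho z}{\max\{|z|,\rho/w\}},
\end{equation}
with $f=0$ where $\rho=0$. Then $\rho=|u_1|$ for $s\le-T$, and $\rho=|u_2|$ for $s\ge T$. In between, $1/3\le\chi\le2/3$. Hence $\rho\le3\nu$ everywhere, where $\nu=\max\{\chi|u_1|,(1-\chi)|u_2|\}$. The set $\nu=0$ does not contribute to the energy of $f$.

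Put $K=\min\{w^2,9\nu^2/|z|^2\}$. Where $|z|\ge\rho/w$, we have $|f|=\rho$ and $|Df|^2\le|\nabla\rho|^2+K|Dz|^2$. Elsewhere $f=wz$, $K=w^2$, and $W(|f|)\le W(\rho)+C$. Since $|Dz|^2\le C(e_1+e_2+w^{-2})$, in both cases
\begin{equation}
e_f\le\tfrac12|\nabla\rho|^2+W(\rho)+CK(e_1+e_2+w^{-2}).
\label{ef}
\end{equation}

We now fix $x$ and integrate over $s$, which is equivalent to averaging over $t$. Almost everywhere, either $\rho$ and its gradient coincide with those of $|u_1|$ or $|u_2|$, or $\rho=\eta(\pm s)$ lies between these two values. In the latter case $\frac12|\nabla\rho|^2+W(\rho)\le\eta'^2$. The integral of $\eta'^2$ over this range of $s$ is
\[
\big|H(|u_1|)-H(|u_2|)\big|+\big||u_1|-|u_2|\big|/w\le|h_1-h_2|+C(e_1+e_2+1/w).
\]
The former case contributes at most $w(e_1+e_2)$.

For the last term of Eq.~\eqref{ef}, note that $K\le9$ if $u_1u_2=0$. Otherwise put $\xi=\ln[\chi|u_1|/((1-\chi)|u_2|)]$. After a shift of $\theta$ to $[-\pi,\pi]$,
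\[
|z|^2/\nu^2=|1-e^{-|\xi|+i\theta}|^2\ge c\min\{1,\xi^2+\theta^2\}.
\]
Since $d\chi\le d\xi/4$, we get $\int\!\!\int K\,d\chi\,d\theta\le C\ln w$, and $|ds|=w\,d\chi$. Finally, the terms with $\lambda$ add at most $\lambda(|u_1|^2+|u_2|^2)\le C(e_1+e_2+w^{-2})$ in the layer. Dividing by $p$ and integrating over $Z$ gives Eq.~\eqref{join}.

\section{Surface energy of the rotating droplet}

\subsection{Lower bound}

We show that for every $u$ there is a Lipschitz function $\tilde h$ of compact support such that
\begin{equation}
h_u\le\tilde h\le\sigma,\qquad G[u]\ge(1-C\epsilon)\int|\nabla\tilde h|\,dx .
\label{key}
\end{equation}
This is Eq.~\eqref{MM} with the vortex cores erased. Their energy is cancelled by the term $-\lambda N$.

We first locate the surface. Let $Y=\{x:{\cal E}_x\ge\epsilon a\}$, $X=Y\cup V(u)$, and $Y^+=\{{\rm dist}(x,Y)<5a\}$. Outside $Y$, Eq.~\eqref{dich} gives $\min\{\bar h_u,\sigma-\bar h_u\}\le C\epsilon^2$. Thus $\bar h_u\ne\sigma/2$ there, and the boundary of $X$ lies in $Y$. Take a maximal set of points of $Y$ with mutual distances at least $2a$, and let $M$ be their number. Then
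\begin{equation}
|Y^+|\le Ca^2M,\qquad\epsilon aM\le{\cal E}[u;\{{\rm dist}(x,X)<a\}].
\label{count}
\end{equation}

We apply Sec.~II\,C with $u_1=\phi$, $u_2=u$, $d={\rm dist}(x,X)-2a$, $p=a$, and $w=\epsilon^{-3}$. The state $f$ keeps $u$ in the bounded region $U_t=\{d>t\}$, and replaces the surface and the vacuum by bulk liquid. All points within a distance $a$ of $Z$ belong to $Y^+\setminus X$. Averaging over the disks centered at these points, we find
\begin{equation}
{\cal E}[u;Z]\le C\epsilon aM,\qquad\int_Z(\sigma-h_u)\le C\epsilon^2a^2M .
\label{zone}
\end{equation}
Equations \eqref{bulk2}, \eqref{join} and \eqref{zone} give
\[
\langle\Delta\rangle\le CM\big[\epsilon^2a+w\ln w\,(\epsilon+a\epsilon^9+a/w^2)\big]\le C\epsilon^2aM .
\]

The set $V(f)$ coincides with $V(\phi)$ where ${\rm dist}(x,X)\le a$, and has no points where ${\rm dist}(x,X)\ge5a$. The remaining points lie in $Y^+$, and their penalty is at most $C\epsilon^7a^2M=C\epsilon^2aM$.

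Take a square $Q$ of side $S$ that contains the support of $u$ with a margin $10a$. Multiplying $f$ by $\min\{1,{\rm dist}(x,Q^c)\}$ adds at most $CS$ to the average of $G$ plus the penalty. By the definition \eqref{lambda}, this sum is nonnegative. Using Eq.~\eqref{bulk1} in $Q\setminus U_t$, we obtain
\begin{equation}
0\le\langle G[u;U_t]\rangle+C\epsilon^2aM+2\delta S^2+CS .
\end{equation}
We let $\delta\to0$. We then apply the same inequality to a $k\times k$ array of magnetic translates of $u$, of period $S$. The first two terms grow as $k^2$, and the last one only as $k$. Therefore
\begin{equation}
\langle G[u;U_t]\rangle\ge-C\epsilon^2aM .
\label{inside}
\end{equation}

We turn to the complement $U_t^c$, which lies in $V(u)\cup Y^+$ and contains $\{{\rm dist}(x,X)<a\}$. If $x\in V(u)\setminus Y^+$, the disk $B(x,a)$ misses $Y$, and so it lies in $V(u)$. Hence, by Eq.~\eqref{dich},
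\[
\int_{V(u)\setminus Y^+}h_u\le\int_{V(u)}\bar h_u\le\frac Ca\int_{V(u)}{\cal E}_x\,dx\le Ca\,{\cal E}[u;U_t^c].
\]
With $|u|^2\le C(h_u+W)$ and Eq.~\eqref{count}, this gives $N[u;U_t^c]\le C(a/\epsilon){\cal E}[u;U_t^c]$. Now $\lambda a/\epsilon\le\epsilon^3$. Setting $I=\langle{\cal E}[u;U_t^c]\rangle\ge\epsilon aM$ and adding Eq.~\eqref{inside}, we find that $G[u]\ge(1-C\epsilon)I$.

Finally, let $\zeta(x)$ be the probability that $x\in U_t$, and put $\tilde h=h_u+(\sigma-h_u)\zeta$. Since $|\nabla\zeta|\le{\bf 1}_Z/a$, Eqs.~\eqref{MM} and \eqref{zone} give
\[
\int|\nabla\tilde h|\le\int(1-\zeta)e_u+\frac1a\int_Z(\sigma-h_u)\le(1+C\epsilon)I .
\]
This proves Eq.~\eqref{key}. In particular, $G[u]\ge0$.

Let $\kappa=2\sqrt\pi\,\sigma$. The isoperimetric inequality, in the form $\int|\nabla\tilde h|\ge2\sqrt\pi(\int\tilde h^2)^{1/2}$, bounds $\int h_u^2$ in terms of $G=G[u]$. From Eq.~\eqref{wells}, $|u|^2\le h_u^2/\sigma^2+C(W+|u|\sqrt W)$. Integrating, and using ${\cal E}=G+\lambda N$,
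\[
(1-C\epsilon)N\le(1+C\epsilon)G^2/\kappa^2+C(G+\sqrt{NG}).
\]
It follows that, for all $N>0$,
\begin{equation}
G(N)\ge c\min\{N,\sqrt N\},\qquad G(N)\ge\kappa\sqrt N\,(1-C\epsilon-CN^{-1/4}).
\label{lower}
\end{equation}

\subsection{Upper bound}

We insert a disk of bulk liquid into a given state $u$. The case $u=0$ gives the upper bound, and the general case is needed in Sec.~IV.

Let $R$ exceed a large constant, and put $p=R^{2/3}$, $w=\min\{R^{1/3},\epsilon^{-3}\}$, $R_-=R-p-w$, and $d=|x-y|-R_-$. Then $Z$ is an annulus, with $|Z|\le2\pi R(p+w)$. We assume that
\begin{equation}
{\cal E}[u;Z]\le C(R+\epsilon^9|Z|).
\label{local}
\end{equation}
With the same $t$, let $f_1$ join $\phi$ inside to $u$ outside, and let $f_2$ join $u$ inside to $0$ outside. The two density mismatches add up to $|h_\phi-h_u|+h_u\le\sigma+(\sigma-h_\phi)$. Taking $\delta\le R^{-2}$, Eqs.~\eqref{bulk1}, \eqref{bulk2} and \eqref{join} give
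\begin{equation}
\langle G[f_1]+G[f_2]\rangle\le G[u]+2\pi\sigma R+CR(\epsilon+R^{-1/6}).
\end{equation}

Let $m_-=N[u;B(y,R_-)]$ and $N_+=N[u]-m_-+(1+\epsilon^2)\pi R^2$. We always have $N[f_2]\ge m_-$ and $N[f_1]\le N_+$. Also, $N[u;Z]\le C(|Z|+{\cal E}[u;Z])$, so that Eq.~\eqref{bulk2} implies
\[
\langle N_+-N[f_1]\rangle\le CR^2(\epsilon^2+R^{-1/3}).
\]
We place the missing atoms in a separate droplet. With $A=\sup_{0<m\le N_+}G(m)/\sqrt m$, which is finite, the concavity of the square root gives
\begin{equation}
G(N_+)+\inf_{m'\ge m_-}G(m')\le G[u]+2\pi\sigma R+C(1+A)R(\epsilon+R^{-1/6}).
\label{insert}
\end{equation}

For $u=0$ this reads $G(N)/\sqrt N\le\kappa+C(1+A)(\epsilon+N^{-1/12})$. Above some fixed value of $N$ the right side is at most $C+A/2$, and below that value we use $G(N)\le CN$. Taking the supremum, we get $A\le C+A/2$. Thus $G(N)\le C\sqrt N$ for all $N$. Together with Eq.~\eqref{lower},
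\begin{equation}
G(N)=\kappa\sqrt N\,[1+O(\epsilon+N^{-1/12})],\qquad N\ge1 .
\label{surface}
\end{equation}
In particular, $\lambda$ is the true energy per particle as $N\to\infty$. Equation \eqref{surface} is the expansion in statement (i), with $\mu=n_0(\lambda-1/2)$.

\section{Shape of the droplet}

\subsection{The flat-top disk}

Let $N\ge\omega^{-2}/2$, and let $u$ be any state of $N$ atoms with $G[u]\le G(N)+1$. Then
\begin{equation}
{\cal E}[u]=G[u]+\lambda N\le C\epsilon^9N .
\label{total}
\end{equation}
For $\epsilon\sigma\le\beta\le(1-\epsilon)\sigma$, Eq.~\eqref{wells} gives $||u|^2-{\bf 1}_{\{h_u>\beta\}}|\le C(W/\epsilon+|u|\sqrt W)$. The integral of the right side is at most $C\epsilon^4N$.

By Eqs.~\eqref{key} and \eqref{surface} and the coarea formula, for one such $\beta$ the set $P=\{\tilde h>\beta\}$ has perimeter at most $2\sqrt{\pi N}(1+C\epsilon)$. Its area is then at most $N(1+C\epsilon)$. Since it contains $\{h_u>\beta\}$, we have $\int||u|^2-{\bf 1}_P|\le C\epsilon N$.

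We now use the quantitative isoperimetric inequality \cite{FMP}: a set $P$ of perimeter $2\sqrt{\pi|P|}(1+\alpha)$ differs from some disk of the same area by a set of area at most $C\sqrt\alpha\,|P|$. Here $\alpha\le C\epsilon$. Therefore, for some $y$,
\begin{equation}
\int\left||u|^2-{\bf 1}_{B(y,R_N)}\right|dx\le C\epsilon^{1/2}N,\qquad R_N=\sqrt{N/\pi}.
\label{disk}
\end{equation}
By approximation, this holds for all states of finite energy with $G[u]<G(N)+1$.

\subsection{Binding of fragments}

Equation \eqref{disk} still allows a small fraction of the atoms to lie arbitrarily far away, where they would dominate the angular momentum. To exclude this we show that
\begin{equation}
G(N)\le G(N-m)+\tfrac23G(m)\qquad\text{for } N\ge\omega^{-2},\quad 0<m\le N/2 .
\label{bind}
\end{equation}
Let $u$ have $N-m$ atoms and $G[u]\le G(N-m)+\delta'$, with $\delta'\le1$ arbitrarily small.

We first check that $u$ satisfies Eq.~\eqref{local} for every annulus $Z$ of outer radius $R\ge1$, by the usual ``hole-filling" iteration. Let $Z_k$ be the set of points within a distance $k$ of $Z$, and let $G_k=G[u;Z_k]$. Multiply $u$ by $\chi=\min\{1,{\rm dist}(x,Z_k)\}$, and put the removed atoms in a separate droplet. Since $e_{\chi u}\le C(e_u+1)$ and $u$ is nearly minimal,
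\[
G_{k+1}\le C\,{\cal E}[u;Z_{k+1}\setminus Z_k]+C(R+k)+C\sqrt{N[u;Z_{k+1}]}.
\]
We use the pointwise bounds $|u|^2\le C(1+e_u)$ and $e_u\le2(e_u-\lambda|u|^2)+C\epsilon^9$. With $G_k^+=\max\{G_k,0\}$ and a constant $C_1\ge1$, they give
\[
G_{k+1}\le C_1(G_{k+1}-G_k)+C(R+k)+\tfrac12G_{k+1}^+ .
\]
Hence $G_k^+\le(1-1/(2C_1))G_{k+1}^++C(R+k)$. The sequence $G_k$ is bounded, so iteration gives $G_0\le CR$. This implies Eq.~\eqref{local}.

We fix a large constant $m_1$, independent of $\epsilon$, and distinguish three cases.

For $m_1\le m\le N/100$, we insert a disk with $(1+\epsilon^2)\pi R^2=2m$. Averaging Eq.~\eqref{disk} over the central part of the droplet shows that $m_->m$ for some center $y$. For distant centers $m_-=0$. By continuity we may choose $m_-=m$, so that the disk is half immersed and $N_+=N$. Equations \eqref{insert} and \eqref{lower} then give
\[
G(N)-G(N-m)\le\kappa\sqrt m\,\big[\sqrt2-1+C(\epsilon+m^{-1/12})\big].
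\]

For $N/100\le m\le N/2$, the same bound follows from Eq.~\eqref{surface}, because $\sqrt N-\sqrt{N-m}\le(\sqrt2-1)\sqrt m$. In both cases the right side is at most $\kappa\sqrt m/2$, while $G(m)\ge3\kappa\sqrt m/4$.

For $m\le m_1$, we multiply $u$ by $\sqrt\alpha$, with $\alpha=N/(N-m)\le2$. By Eq.~\eqref{Wn}, $n\,dW/dn\le C(W+\sqrt{nW})$. The second derivative of the nonlinear term with respect to $\alpha$ is $n^2(\ln\alpha n+1/2)\le C(n+W)$. With ${\cal E}={\cal E}[u]$, Taylor's formula and Eq.~\eqref{total} give
\[
G(N)-G(N-m)\le C\frac mN({\cal E}+\sqrt{N{\cal E}})+C\frac{m^2}{N^2}(N+{\cal E})\le C\epsilon m .
\]
On the other hand, $G(m)\ge cm/\sqrt{m_1}$. This completes the proof of Eq.~\eqref{bind}.

\subsection{Decay of the density}

We use a cutting argument familiar from isoperimetric problems \cite{Maggi}. Let $u$ be any state of $N\ge\omega^{-2}$ atoms with $G[u]\le G(N)+\delta'$, where $\delta'\ge0$ is small. Let ${\cal N}(r)$ be the number of atoms outside $B(y,r)$, with $y$ as in Eq.~\eqref{disk}.

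For $r\ge R_N$, split $u$ into an inner part $\chi_1u$ and an outer part $\chi_2u$. Here $\chi_1^2+\chi_2^2=1$, and both functions vary only for $r<|x-y|<r+1$. In this annulus the kinetic energy density increases by at most $Cn$, where $n=|u|^2$. The nonlinear term increases by at most $\chi_1^2\chi_2^2n^2(1-\ln n)\le n/4$. With $m=N[\chi_2u]$,
\[
G(N-m)+G(m)\le G(N)+\delta'+C[{\cal N}(r)-{\cal N}(r+1)].
\]
Since ${\cal N}(r+1)\le m\le N/2$, Eqs.~\eqref{bind} and \eqref{lower} give
\begin{equation}
c\min\{{\cal N}(r+1),\sqrt{{\cal N}(r+1)}\}\le{\cal N}(r)-{\cal N}(r+1)+\delta' .
\end{equation}
As long as ${\cal N}\ge1$, its square root decreases by a fixed amount at each step. After that the decay is geometric. Starting from ${\cal N}(R_N)\le C\epsilon^{1/2}N$, we find
\begin{equation}
{\cal N}\big((1+C\epsilon^{1/4})R_N+r\big)\le Ce^{-cr}+C\delta' .
\label{tail}
\end{equation}

After magnetic translations, a minimizing sequence therefore loses no atoms at infinity. It is locally bounded in $H^1$, so a subsequence converges in $L^2$. Both terms of ${\cal E}$ are lower semicontinuous, and the limit is a minimizer. Equations \eqref{disk} and \eqref{tail}, with $\delta'=0$, complete the proof of statements (i) and (ii).

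\section{Center-of-mass excitation and vortex density}

In terms of the current $j={\rm Im}(u^*Du)$, the angular momentum is
\begin{equation}
L[u]=b\int|x|^2|u|^2dx+\int x^\perp\cdot j\,dx .
\label{ang}
\end{equation}
For a minimizer it is finite, by Eq.~\eqref{tail}. Also $\int j=0$, since otherwise a factor $e^{ik\cdot x}$ would lower the energy. If the center of mass is at the origin, it follows that
\begin{equation}
L[T_yu]=L[u]+bN|y|^2 .
\label{com}
\end{equation}
This is the center-of-mass excitation of Ref.~\cite{NKO1}. We define $N\ell_0$ as the infimum of $L[u]$ over all centered minimizers. Clearly $E(L)\ge F_{\min}+\omega L$, and by Eq.~\eqref{com} equality holds for $L>N\ell_0$.

Conversely, consider a sequence with $G[u_k]\to G(N)$ and $L[u_k]\to L$. The identity
\[
\int|(\nabla+ibx^\perp)u|^2=\int|Du|^2+4bL[u]
\]
shows that $\int|x|^2|u_k|^2$ and $\int|\nabla u_k|^2$ are bounded. A subsequence thus converges in $L^2$ to a minimizer $u$. The two terms of ${\cal E}$ are lower semicontinuous and their sum converges, so $\int|Du_k|^2\to\int|Du|^2$. The left side of the identity is also lower semicontinuous, and therefore $L\ge L[u]\ge N\ell_0$. This shows that the infimum $N\ell_0$ is attained, and that $E(L)>F_{\min}+\omega L$ below it.

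It remains to evaluate $\ell_0$. By Eqs.~\eqref{disk} and \eqref{tail}, the center of mass lies within $C\epsilon^{1/2}R_N$ of $y$. For a centered minimizer they also give $\int|x|^2|u|^2=\frac12NR_N^2[1+O(\epsilon^{1/2})]$. By the Schwarz inequality and Eq.~\eqref{total}, the last term of Eq.~\eqref{ang} is at most $C\epsilon^4NR_N$ in magnitude. Since $bR_N\ge c$,
\begin{equation}
\ell_0=\tfrac12bR_N^2\,[1+O(\epsilon^{1/2})],
\end{equation}
which is Eq.~\eqref{ell0}. This proves statement (iii).

Finally we count the vortices. Consider the circles of radius $r=\sqrt{n_0}\,\varrho$, which is of order $\epsilon^{-15/2}$, with centers $x\in B(y,R_N)$. By Eq.~\eqref{total}, the mean of $\oint e_u$ over the centers is at most $Cr\epsilon^9$. Except for a fraction $C\epsilon$ of them, we thus have $\oint e_u\le r\epsilon^8\le C\epsilon^{1/2}$. By Eq.~\eqref{disk} and $r\le C\epsilon R_N$, we also have $|u|\ge3/4$ at the point $x+(r,0)$, except for a fraction $C\epsilon^{1/2}$.

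On the remaining circles Eq.~\eqref{MM} implies that $|u|\ge1/2$ everywhere. The winding number is then
\begin{equation}
\frac1{2\pi}\oint\left(bx^\perp+\frac j{|u|^2}\right)\cdot dl=br^2+O(r\epsilon^4)=\omega\varrho^2[1+O(\epsilon)].
\end{equation}
This proves statement (iv), which is Feynman's relation $n_v=\omega/\pi$ for the net vortex density.

\section{Discussion of the results and summary}

In this study we determined the lowest-energy states of a large quantum droplet at $\Omega=\omega$, for a weak trap. In the Wigner-Seitz treatment \cite{NKO2}, a uniform lattice extends up to the edge, and the surface energy comes from the gradient of a slowly-varying envelope. Here the vortices are free to arrange themselves in any way, also near the edge. They nevertheless cannot change the surface tension by more than a fraction $O(\omega^{1/10})$. Rings, strips, branched shapes and separate fragments are thus excluded as lowest-energy states, however large $N$ is.

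The same conclusion holds on the whole linear part of the dispersion relation. For $L\ge N\ell_0$, every lowest-energy state at fixed $L$ minimizes $F$, and so it is a displaced flat-top droplet that satisfies statements (ii) and (iv). The relation $\ell_0\approx\omega R^2/2$ of Ref.~\cite{NKO2} is thereby established, with $R=R_0$ to leading order in $\omega$.

The results have the following limits. We have not evaluated $\omega_*$ or the constants, and we do not expect the exponents to be optimal. In particular, we make no claim at the value $\omega=0.05$ used in Ref.~\cite{NKO2}. There the leading term of Eq.~\eqref{ell0} is $0.0131N$, while the Wigner-Seitz estimate, which includes the depletion by the vortex cores, is $0.0152N$. Also, we have worked with a single classical order parameter. We have not addressed quantum melting, or states in which the two components differ \cite{NKO3}.

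Finally, the derivation neither uses nor proves the triangular order of the vortices. A vortex crystal should give the surface tension a weak dependence on direction, so that the droplet need not become exactly circular as $N\to\infty$ at fixed $\omega$. Statement (ii) bounds any such distortion, and it would be interesting to determine its actual size.

\end{document}
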